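\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Sp{\mathbb S}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\G{\Gamma}
\def\g{\gamma}
\def\st{\mathit{st}}
\def\res{\mathit{res}}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A dichotomy for residually convex\\ real projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed real projective $n$-manifold ($n\ge2$) glued from
non-triangular convex polytopes so that adjacent polytopes have convex
union. Jaejeong Lee showed that $M$ is convex, and that it is properly
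convex when one of the polytopes has a thick dual. We prove, with no
thickness assumption, that either
\begin{enumerate}
\item $M$ is properly convex and its holonomy is strongly irreducible, or
\item all the polytopes are cubes, four around each ridge, and $M$ is
finitely covered by a torus.
\end{enumerate}
Proper convexity fails exactly when a closed edge path develops onto a
complete affine line. A similar dichotomy holds for strongly residually
convex gluings, where triangular polytopes are allowed.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a closed projective surface is tessellated by convex polygons,
none of them a triangle, and that any two polygons with a common edge have
convex union. Then each polygon has at least four edges and each vertex has
valency at least four. By Euler's formula there are two possibilities:
\begin{quote}
\textsl{either the Euler characteristic is negative, or the tessellation is
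locally the square grid.}
\end{quote}
The square grid can tile the whole affine plane. On a surface of negative
Euler characteristic, by contrast, every convex projective structure is
properly convex. We show that in every dimension the cubical grid is the
only exception to proper convexity.

Let $M$ be a closed connected real projective $n$-manifold, $n\ge2$, obtained
from finitely many compact convex polytopes by projective facet-pairings.
The gluing is \emph{residually convex} if any two polytopes of $\tilde M$ with
a common facet have convex union. This condition is due to Kapovich
\cite{kap}. A polytope is \emph{triangular} if it has two facets meeting along
a ridge, and a face which meets both facets but misses that ridge. The main
theorem of Lee \cite{lee} says that a residually convex gluing without
triangular polytopes is (I) convex, and (II) properly convex if the dual of
some polytope is \emph{thick}. Here a polytope is thick if there is no
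hyperplane which avoids its vertices and separates each vertex from one of
its neighbors.

Thickness is restrictive. It excludes all prisms, and also the regular
dodecahedron \cite[Example 5.4]{lee}. In \cite[Section 5.4]{lee} Lee asks for
other conditions and suggests that cubes and prisms are the source of the
difficulty. Our main theorem gives the complete answer for closed manifolds.
Call the gluing \emph{cubical} if all its polytopes are combinatorial
$n$-cubes and each ridge of $\tilde M$ lies in exactly four of them.

\begin{introthm}\label{A}
Let $M$ be given by a residually convex gluing without triangular polytopes.
Then exactly one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $M$ is properly convex and its holonomy group is strongly
irreducible;
\item[\textup{(b)}] the gluing is cubical, and $M$ is finitely covered by a
torus.
\end{enumerate}
Moreover, $M$ fails to be properly convex if and only if some closed edge
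path of $M$ develops onto a complete affine line.
\end{introthm}

Thus $M$ is properly convex as soon as one polytope is not a cube, or one
ridge has valency other than four. This contains Lee's assertion (II),
because the dual of a cube is not thick: use a hyperplane cutting off one of
its facets. The condition cannot be weakened, since the cubical grid of
$\R^n/\Z^n$ is not properly convex. The last sentence of the theorem settles
the cubical case. It is a finite check, as an edge has at most one straight
continuation at each end. Finally, ``properly'' cannot be replaced by
``strictly'' in (a); see Example~\ref{ex}.

Lee derives (I) from a weaker hypothesis, \emph{strong residual convexity}
(Section~\ref{ss:complex}), which allows some triangular polytopes. We obtain a
dichotomy in that generality too.

\begin{introthm}\label{B}
Let $M$ be given by a strongly residually convex gluing. Then either $M$ is
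properly convex with strongly irreducible holonomy, or $\pi_1(M)$ is
virtually abelian. The last sentence of Theorem~\ref{A} holds for $M$.
\end{introthm}

The closest earlier result besides \cite{lee} is Vinberg's division of
perfect Coxeter polytopes into elliptic, parabolic and properly convex types
\cite{vin}; see also \cite{mar}. It rests on Cartan matrices, which are not
available for general facet-pairings. The convexity criteria of Kapovich
\cite{kap} and of Blayac and Viaggi \cite{bv} were developed for gluings of
non-compact tiles.

\subsection{Proper convexity}

Write $X=\tilde M$. The property behind Lee's proof of (I) is that the star of
a convex subcomplex of $X$ is again convex. We combine it with cocompactness,
renormalizing by the group in the manner of Benz\'ecri \cite{bz}.

Suppose that $X$ contains a complete affine line. In Section~\ref{s:lines} we
find such a line in the $1$-skeleton. By induction on the dimension it is
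enough to find one in a convex subcomplex other than $X$. If there were none,
combinatorial balls would be uniformly curved in the directions of these
lines. Using horoballs we then construct an affine chart in which the cells
have uniform height, and in that chart the balls cannot be so curved.

\subsection{Irreducibility and cubes}

The remaining steps are as follows.
\begin{enumerate}
\item[(i)] If $X$ is properly convex but the holonomy is not strongly
irreducible, then $X$ is a join by a theorem of Vey. We show in
Section~\ref{s:dec} that $X$ is a polytope and that its $1$-skeleton contains a
whole chord.
\item[(ii)] In both situations, the line we have found forces the cells of
$X$ to be arranged in parallel \emph{stacks} (Section~\ref{s:stacks}).
\item[(iii)] Induction over the space of stacks shows that the group is
virtually abelian. Without triangular cells the stacks consist of prisms, and
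a second induction shows that these are cubes.
\end{enumerate}

\subsection{Remark}

We use Lee's assertion (I) and do not strengthen it. We do not use his
assertion (II), directed galleries or duality. Compactness of $M$ is
essential: as noted in \cite[Section 5.4]{lee}, products give tessellations by
non-cubical prisms of domains which are not properly convex.

\section{Preliminaries}

\subsection{Convex cones}

Let $V=\R^{n+1}$ and let $\Sp^n$ be the sphere of rays in $V$. For
$S\subset\Sp^n$ we write $\hat S\subset V\setminus\{0\}$ for the cone over $S$
and $\spn S$ for its linear span. We often denote a vector and its ray, or a
subspace and its sphere, by the same symbol. A set is \emph{convex} if its
cone is convex, and a \emph{polytope} is the convex hull of finitely many
points of an open hemisphere.

Let $X\subsetneq\Sp^n$ be open and convex, and let $L$ be the largest linear
subspace in the closure of $\hat X$. Then $\hat X+L=\hat X$. The domain $X$ is
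\emph{properly convex} if $L=0$. The \emph{complete affine lines} in $X$ are the
sets $x+\R v$ with $x\in\hat X$ and $0\ne v\in L$. A convex set which is closed
in $X$ and contains one line with direction $v$ is a union of such lines.
A properly convex domain carries the Hilbert metric $\rho$, which is proper,
geodesic and invariant under projective automorphisms.

We shall use the following observation three times.

\begin{lemma}\label{l:diag}
If a projective automorphism fixes all vertices of an $n$-polytope
$Q\subset\Sp^n$, then it is diagonalizable with positive eigenvalues, and each
interior point of $Q$ has a non-zero component in every eigenspace. In
particular, it is the identity if it also fixes an interior point.
\end{lemma}

\begin{proof}
The vertices are eigenvectors spanning $V$. An interior point is a
combination of all of them with positive coefficients, and no non-trivial
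non-negative combination of them vanishes.
\end{proof}

\subsection{Complexes}\label{ss:complex}

Consider a locally finite face-to-face tessellation of a domain $X$ by
$n$-polytopes. Its \emph{cells} are these polytopes and their faces, and
\emph{ridges} are cells of dimension $n-2$. A \emph{subcomplex} is a non-empty
union of cells. The \emph{star} $\st(S)$ of a subset $S$ is the union of the
$n$-cells meeting $S$; it is a neighborhood of $S$. The \emph{residue}
$\res(f)$ of a cell $f$ is the union of the $n$-cells containing $f$. We shall
use without comment that a convex subcomplex meets a cell in a face of that
cell, if at all.

A residually convex tessellation has convex residues \cite[Lemma 4.1]{lee}.
It is \emph{strongly residually convex} if the following also holds: for every
ridge $e$ and every convex subcomplex $F\subset\partial\res(e)$ disjoint from
$e$, the $n$-cells of $\res(e)$ which meet $F$ have convex union. For a gluing
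$M$, this condition is imposed on $\tilde M$.

\subsection{Two earlier theorems}

\begin{theorem}[Lee {\cite[Theorems 4.8 and 4.12]{lee}}]\label{t:lee}
A residually convex gluing without triangular polytopes is strongly
residually convex. If $M$ is given by a strongly residually convex gluing,
then the developing map embeds $\tilde M$ onto a convex domain
$X\subsetneq\Sp^n$.
\end{theorem}

A linear group is \emph{strongly irreducible} if all its subgroups of finite
index act irreducibly.

\begin{theorem}[Vey \cite{vey}; see also \cite{bsurvey}]\label{t:vey}
Let a discrete group $\G$ act cocompactly on a properly convex domain $X$. If
$\G$ is not strongly irreducible, then there are a splitting
$V=V_1\oplus V_2$ with $V_i\neq0$, preserved by a subgroup of finite index in
$\G$, and open convex cones $C_i\subset V_i$ such that $\hat X=C_1+C_2$.
\end{theorem}

\section{Main objects}

\subsection{Admissible pairs}

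The following class is suited to induction on the dimension.

\begin{definition}[Admissible pairs]
Let $X\subsetneq\Sp^n$, $n\ge1$, be a tessellated convex domain, and let $\G$ be
a group of projective automorphisms preserving the tessellation. The pair
$(X,\G)$ is \emph{admissible} if there are finitely many $\G$-orbits of cells
and the star of every convex subcomplex is convex.
\end{definition}

The next lemma extends \cite[Lemma 4.7]{lee} to subcomplexes which may be
non-compact or of lower dimension.

\begin{lemma}\label{l:adm}
If $M$ is given by a strongly residually convex gluing, then its developing
image $X$ and its holonomy group $\G$ form an admissible pair.
\end{lemma}

\begin{proof}
Let $B$ be a convex subcomplex and put $Y=\st(B)$. The interior $Y^\circ$ is
connected and dense in $Y$. Suppose that $p\in\partial Y$ lies in the relative
interior of a ridge $e$. Then $e$ misses $B$, so $B\cap\res(e)$ is a convex
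subcomplex of $\partial\res(e)$ disjoint from $e$. Strong residual convexity
says that $Y$ is convex near $p$. Hence $Y$ is locally convex away from the
$(n-3)$-skeleton.

Take a polygonal path $a_0,\dots,a_m$ in $Y^\circ$. After a small perturbation
of its vertices, the triangles $a_0a_ia_{i+1}\subset X$ miss the
$(n-3)$-skeleton. Let $c$ travel along the path, and suppose that there is a
first moment at which $[a_0,c]\not\subset Y^\circ$. At that moment
$[a_0,c]\subset Y$. The first point of this segment on $\partial Y$ is not an
endpoint and is preceded by points of $Y^\circ$. This is impossible at a point
near which $Y$ is convex. So $[a_0,a_m]\subset Y$ for a dense set of pairs
$(a_0,a_m)$, and $Y$ is convex.
\end{proof}

From now on $(X,\G)$ is an admissible pair. We may always replace $\G$ by a
subgroup of finite index. The star of a vertex is a polytope with that vertex
in its interior, so $\G$ acts properly discontinuously by Lemma~\ref{l:diag}.
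Residues are convex. Indeed, the intersection of the stars of the vertices of
a cell $f$ is a convex subcomplex with non-empty interior. It is therefore the
union of its $n$-cells, which is $\res(f)$.

Let $d(x,y)$ be the least $k\ge0$ with $y\in\st^k(\{x\})$. This is a
$\G$-invariant metric. For $k\ge1$ its balls $B_k(x)=\st^k(\{x\})$ are compact
convex subcomplexes, because $B_1(x)$ is a residue.

\begin{lemma}\label{l:proper}
If $B\ne X$ is a convex subcomplex, then $\st(B)\ne X$.
\end{lemma}

\begin{proof}
Some vertex is not in $B$. Let $g$ be a cell of maximal dimension disjoint
from $B$. It suffices to show that $\dim g=n$. Suppose not. For each cell
$f\supset g$ of dimension $\dim g+1$, choose $x_f\in\hat f\cap\hat B$. The cells
containing $g$ project to a complete fan in $V/\spn g$, whose rays are spanned
by the images of the $x_f$. So some non-trivial non-negative combination of
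the $x_f$ lies in $\spn g$. By convexity it represents a point of
$B\cap\res(g)\cap\spn g=B\cap g$, a contradiction.
\end{proof}

\subsection{Limits and flats}

We say that subcomplexes $B_j$ \emph{converge} to $B$ if, on each compact subset
of $X$, they agree with $B$ for all large $j$. Every sequence has a convergent
subsequence. A limit of convex subcomplexes is empty or a convex subcomplex,
and $B_j\to B$ implies $\st(B_j)\to\st(B)$.

A \emph{flat} is a convex subcomplex $C$ of positive dimension such that
$C=X\cap\spn C$. If a convex subcomplex $B$ differs from $X\cap\spn B$, then it
has a relative boundary point in $X$. A hyperplane of $\spn B$ supporting $B$
at that point meets $B$ in a convex subcomplex of smaller dimension, which we
call a \emph{proper face} of $B$.

\begin{lemma}\label{l:flat}
A flat $C$, together with the group induced on $\spn C$ by its stabilizer in
$\G$, is an admissible pair.
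\end{lemma}

\begin{proof}
An element of $\G$ which takes one top-dimensional cell of $C$ to another
preserves $C$. So the stabilizer has finitely many orbits of cells in $C$.
The star in $C$ of a convex subcomplex $B\subset C$ is $\st(B)\cap C$, which
is convex.
\end{proof}

\section{Complete affine lines}\label{s:lines}

The goal of this section is the following theorem.

\begin{theorem}\label{t:line}
If $X$ is not properly convex, then some complete affine line is a flat of
$X$.
\end{theorem}

We deduce it from a weaker statement.

\begin{proposition}\label{p:line}
If $n\ge2$ and $X$ is not properly convex, then some convex subcomplex other
than $X$ contains a complete affine line.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:line}]
Consider the convex subcomplexes of least dimension among those containing a
complete affine line. A proper face of one of them would contain a parallel
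line, so they are all flats. Let $C$ be one. If $\dim C\ge2$, then
Lemma~\ref{l:flat} and Proposition~\ref{p:line} give another one strictly
contained in $C$. This is impossible for two flats of the same dimension.
\end{proof}

For the rest of the section we suppose that $n\ge2$, that $L\ne0$, and that
\begin{equation}\tag{$*$}
\text{no convex subcomplex other than $X$ contains a complete affine line.}
\end{equation}
We shall reach a contradiction. The letters $c$ and $K$ denote positive
constants which may change from line to line, and $\asymp$ means that the
ratio of the two sides lies between two such constants.

\subsection{Growth of balls}

Let $G\subset GL(V)$ be the group of all linear maps which represent elements
of $\G$ on $\Sp^n$. It preserves $L$, and it acts properly and cocompactly on
$\hat X$. Choose norms $|\cdot|_x$ on $L$, depending continuously on
$x\in\hat X$, such that $|gw|_{gx}=|w|_x$ for $g\in G$. Since
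$\hat X+L=\hat X$ and $\hat X\cap L=\emptyset$, cocompactness gives two facts,
for $x\in\hat X$ and $w\in L$.
\begin{enumerate}
\item[(N1)] A bound on either of $|w|_x$ and $d(x,x+w)$ implies a bound on the
other, independent of $x$.
\item[(N2)] There is $\delta>0$ such that $x+w\in\st(f)$ whenever $f$ is a
cell containing $x$ and $|w|_x\le\delta$.
\end{enumerate}

\begin{lemma}\label{l:layer}
There is a constant $N$ with the following property. If $B$ is a convex
subcomplex and $k\ge1$, then every segment parallel to $L$ in
$\st^k(B)\setminus B$ has $d$-diameter at most $Nk$.
\end{lemma}

\begin{proof}
By convexity such a segment is a union of at most $2k$ intervals, each in a
single layer $\st^{i+1}(B)\setminus\st^i(B)$. So it suffices to treat $k=1$.
Suppose that segments $I_j\subset\st(B_j)\setminus B_j$ parallel to $L$ have
diameters tending to infinity. Choose $p_j\in I_j$ whose distance from both
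ends tends to infinity. After applying elements of $G$ and passing to a
subsequence, we have $p_j\to p\in\hat X$ and $B_j\to B$, and the directions of
the $I_j$ converge to some $v\in L$. By (N1), $\st(B)$ contains $p+\R v$. But
$B\ne X$ because $p_j\notin B_j$. So $\st(B)\neq X$ by Lemma~\ref{l:proper},
contrary to $(*)$.
\end{proof}

Fix $o\in\hat X$ and write $B_k=B_k(o)$. For $x\in\hat X$ put
$$
A_k(x)=\{w\in L\mid x+w\in\hat B_k\},\qquad A_k=A_k(o).
$$
These are compact convex sets, and $A_k(x)$ is a neighborhood of $0$ for large
$k$. Convexity of $B_k$ gives $A_k(x)+A_k(y)\subset A_k(x+y)$. Also
$A_k(tx)=tA_k(x)$ for $t>0$.

\begin{lemma}\label{l:growth}
If $g\in G$, $r>0$ and $r\,o-go\in\hat X$, then $gA_k\subset2rA_k$ for all
large $k$.
\end{lemma}

\begin{proof}
Fix $x\in\hat X$ and $\epsilon>0$. We claim that
$A_{k+1}(x)\subset(1+\epsilon)A_k(x)$ for large $k$. If the inclusion fails,
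there is $w\in\partial A_k(x)$ with $(1+\epsilon)w\in A_{k+1}(x)$. Put $p=x+w$.
The segment $(p,p+\epsilon w]$ lies in $B_{k+1}\setminus B_k$. By
Lemma~\ref{l:layer} and (N1), $|w|_p$ is bounded independently of $k$. By (N1)
again, so is $d(p,x)=d(p,p-w)$. But $p\in\partial B_k$, so $d(o,p)\ge k$. This
bounds $k$ and proves the claim.

Let $D=d(o,go)$. For large $k$ we now have
$$
gA_k\subset A_{k+D}(go)\subset2A_k(go)\subset2A_k(r\,o)=2rA_k.\qedhere
$$
\end{proof}

Rescale the sets $A_k$ to have diameter $1$ in a fixed norm, and let $A$ be a
Hausdorff limit of a subsequence. Then $gA\subset2rA$ whenever
$r\,o-go\in\hat X$. In particular, the span $L_1\ne0$ of $A$ is $G$-invariant.

\begin{lemma}\label{l:uniform}
We have $|w|_{x+l}\asymp|w|_x$ uniformly for $w\in L_1\setminus\{0\}$, $l\in L$
and $x\in\hat X$.
\end{lemma}

\begin{proof}
Choose a compact set $Y\subset\hat X$ with $GY=\hat X$, and $r>0$ such that
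$r\,o-y$ and $y-o/r$ are in $\hat X$ for all $y\in Y$. Write $x=gy$ and
$x+l=g'y'$ with $g,g'\in G$ and $y,y'\in Y$. Then
$$
r\,g'o-go/r=g'(r\,o-y')+l+g(y-o/r)\in\hat X,
$$
so $g'^{-1}gA\subset2r^2A$. Let $\|\cdot\|$ be the norm on $L_1$ with unit ball
$A-A$. We get $\|g'^{-1}w\|\le2r^2\|g^{-1}w\|$. Since
$|w|_x\asymp\|g^{-1}w\|$ and $|w|_{x+l}\asymp\|g'^{-1}w\|$, this is one of the
two inequalities. The other follows by symmetry.
\end{proof}

\subsection{An affine chart}

Fix a non-zero vector $v\in L_1$ and put $u(x)=1/|v|_x$.

\begin{lemma}\label{l:alpha}
There is a linear form $\alpha$ on $V$ such that $\alpha\asymp u$ on $\hat X$.
\end{lemma}

\begin{proof}
Let $k(t)=d(o,o+tv)$, which tends to infinity with $t$. Along a suitable
sequence $t\to\infty$, the balls $B_{k(t)+j}(o+tv)$ converge for every
$j\in\Z$. Call the limits $H_j$. Then $H_{j+1}=\st(H_j)$ and
$o\in H_0\setminus H_{-1}$. So the $H_j$ are non-empty convex subcomplexes which
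exhaust $X$, and none equals $X$ by Lemma~\ref{l:proper}. If $x\in\hat H_j$ and
$s>0$, then $x+\frac st(o+tv)$ lies in the approximating ball for large $t$.
Hence $x+sv\in\hat H_j$.

A ray $x+\R_{>0}v$ cannot stay in $H_j\setminus H_{j-1}$, by
Lemma~\ref{l:layer}. So each line $x+\R v$ meets every $H_j$. By $(*)$ it lies
in none of them. Therefore
$$
\phi_j(x)=\min\{t\mid x+tv\in\hat H_j\}
$$
is a finite convex function on $\hat X$, homogeneous of degree one. We have
$$
u/K\le\phi_j-\phi_{j+1}\le Ku
$$
with $K$ independent of $j$. The lower bound comes from (N2), and the upper
bound from Lemma~\ref{l:layer} and (N1). In both we use
$u(x+tv)\asymp u(x)$, which is Lemma~\ref{l:uniform}.

Now $\phi=\limsup_{m\to\infty}\phi_{-m}/m$ is convex and
$\psi=\liminf_{m\to\infty}(-\phi_m/m)$ is concave. Both are homogeneous and lie
between $u/K$ and $Ku$. So $\psi\le K^2\phi$, and the Hahn--Banach theorem
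gives a linear form $\alpha$ with $\psi\le\alpha\le K^2\phi$ on $\hat X$.
\end{proof}

As $\alpha$ is positive on $\hat X+L$, it vanishes on $L$. We now regard $X$ as
a convex domain in the affine space $E=\{\alpha=1\}$. There $|v|_x\asymp1$. We
measure the \emph{length} of a segment parallel to $v$ in multiples of $v$. By
(N1), and by cutting segments into layers as in Lemma~\ref{l:layer}, we obtain
the following.
\begin{enumerate}
\item[(V1)] $d(x,x+tv)\le K(|t|+1)$. In particular,
$B_k(x)\supset x+[-ck,ck]v$ for large $k$, uniformly in $x$.
\item[(V2)] A segment parallel to $v$ has length at most $Kk$ if it lies in a
ball $B_k(x)$, or in $\st^k(B)\setminus B$ for a convex subcomplex $B$.
\end{enumerate}

\subsection{Proof of Proposition~\ref{p:line}}

\emph{Case I: $X\ne E$.} Let $\pi:X\to\Omega=X/L$ be the projection. The domain
$\Omega$ is properly convex in the sphere of $V/L$, and $\G$ acts on it by
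isometries of its Hilbert metric $\rho$. By cocompactness, the images of the
cells have bounded diameter, and $\pi(B_2(x))$ contains a ball of fixed radius
about $\pi(x)$. Since $\rho$ is geodesic, it follows that
\begin{equation}\label{e:fiber}
\rho(\pi(x),y)/K\le d\bigl(x,\pi^{-1}(y)\bigr)\le K\bigl(\rho(\pi(x),y)+1\bigr)
\end{equation}
for $x\in X$ and $y\in\Omega$.

As $X\ne E$, there are points $y_j\in\Omega$ converging in the affine space
$E/L$ to a boundary point of $\Omega$. Choose $x_j\in\pi^{-1}(y_j)$. Let $z_j$ be
a point of $\pi^{-1}(y_0)$ nearest to $x_j$, and put $k_j=d(x_j,z_j)$. Then
$k_j\to\infty$ by \eqref{e:fiber}. By (V1) and convexity, $B_{k_j}(x_j)$
contains the segment
$$
I_j=\tfrac12(x_j+z_j)+\tfrac12[-ck_j,ck_j]v.
$$
This segment lies over $\frac12(y_j+y_0)$, which stays in a compact subset of
$\Omega$. By \eqref{e:fiber}, all its points are within a distance $D$ of
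$\pi^{-1}(y_0)$, where $D$ does not depend on $j$. So $I_j$ misses
$B_{k_j-D-1}(x_j)$. Now (V2) gives $ck_j\le K(D+1)$, a contradiction.

\medskip
\emph{Case II: $X=E$.} Here $L=\ker\alpha$ has dimension $n\ge2$. Represent each
element of $\G$ by the linear map $g$ which preserves $E$, and normalize $o$ to
lie in $E$. Then $2o-go\in E$. So $gA_k\subset4A_k$ for large $k$ (depending on
$g$), by Lemma~\ref{l:growth}.

We claim that $\G$ acts as a bounded group on a subspace of $L^*$ containing a
form $\lambda\ne0$ with $\lambda(v)=0$. If $L_1=L$, this follows from
$gA\subset4A$ and $n\ge2$. Otherwise, consider the compact convex sets
$$
A_k'=\{\lambda\in L^*\mid \lambda|_{L_1}=0,\ |\lambda|\le1\text{ on }A_k\}.
$$
Rescale them to have diameter $1$ and let $A'$ be a limit of a subsequence.
Then $A'\circ g\subset4A'$ for all $g\in\G$, so the span of $A'$ proves the
claim.

The orbit of $\lambda$ is thus bounded and bounded away from $0$. Extend
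$\lambda$ to an affine function on $E$ vanishing at $o$. There are finitely many
orbits of cells, so $\lambda$ has bounded oscillation on each cell. For the same
reason, its maximum on $\st(P)$ exceeds its maximum on $P$ by a fixed positive
amount, for every $n$-cell $P$. Hence
$|\lambda(x)-\lambda(y)|\le Kd(x,y)$, and for large $k$ there is $p\in B_k$ with
$\lambda(p)\ge ck$.

Consider the concave function
$$
\tau(s)=\max\{t\mid o+s(p-o)+tv\in B_k\},\qquad0\le s\le1.
$$
By (V2), $0\le\tau\le Kk$. So the slope of $\tau$ decreases by at most $8Kk$ over
$[\frac14,\frac34]$. Divide this interval into $m=\lceil\sqrt k\,\rceil$ equal
parts. On one of them the slope decreases by at most $8Kk/m$. The chord of the
graph over that part is a segment $J\subset B_k$, and it lies at most
$4Kk/m^2\le4K$ below the graph. By (V1), every point of $J$ is within a
distance $D$ of the complement of $B_k$, where $D$ does not depend on $k$. So
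$J\subset B_k\setminus B_{k-D}$, and $J$ has bounded $d$-diameter by
Lemma~\ref{l:layer}. However, $\lambda$ changes along $J$ by
$\lambda(p)/2m\ge ck/2m$, which tends to infinity with $k$. This contradiction
completes the proof.\qed

\section{Decomposable domains}\label{s:dec}

\begin{theorem}\label{t:dec}
Suppose that $X$ is properly convex and $\G$ is not strongly irreducible. Then
$X$ is the interior of a polytope, $\G$ is virtually abelian, and $X$ has a flat
of dimension one.
\end{theorem}

By Theorem~\ref{t:vey} we may assume that $\hat X=C_1+C_2$ and that $\G$ preserves
$V_1$ and $V_2$.

\begin{definition}[Slices]
A \emph{slice} is a subset of $X$ whose cone has the form
$$
S(\beta,z)=\{y+\beta(y)z\mid y\in C_1\},
$$
where $z\in C_2$ and $\beta\in V_1^*$ is positive on $C_1$.
\end{definition}

Slices are convex and open in their spans, and $\G$ permutes them. Suppose that
slices pass through points $y_j+z_j$ converging to $y+z\in\hat X$. We can write
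them as $S(\beta_j,z_j)$ with $\beta_j(y_j)=1$. The $\beta_j$ are then bounded, so
a subsequence of the slices converges to a slice through $y+z$.

\begin{lemma}\label{l:slice1}
Some convex subcomplex other than $X$ contains a slice.
\end{lemma}

\begin{proof}
For $t>0$ let $g_t(x_1+x_2)=x_1+tx_2$, where $x_i\in V_i$. These maps are
isometries of $\rho$ which commute with $\G$. Fix $o=o_1+o_2\in\hat X$ and put
$R(t)=d(o,g_to)$, which tends to infinity with $t$. By cocompactness, a bound on
one of $d$ and $\rho$ implies a bound on the other. Moving a given point $x$
close to $o$ by an element of $\G$, we find a constant $D$ such that
$$
d(x,g_tx)\le R(t)+D\qquad\text{for all $x\in X$ and $t>0$.}
$$

Let $y\in C_1$ satisfy $o_1-y\in C_1$, and put $x=y+o_2$. The ball
$B_{R(t)+D}(x)$ contains $y+to_2$. For large $t$ it also contains $(o_1-y)+o_2$,
and hence the sum $g_{t+1}o$ of these two vectors. The distance from $g_{t+1}o$
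to $g_to$ is bounded for $t\ge1$. So there is $D'$, independent of $y$, such that
$d(x,g_to)\le R(t)+D'$ for all large $t$.

Let $H$ be a limit of the balls $B_{R(t)-1}(g_to)$ along a sequence
$t\to\infty$. Then $B=\st^{D'+1}(H)$ contains all the points $y+o_2$ above. As
$o\notin H$, Lemma~\ref{l:proper} gives $B\ne X$. Finally, choose $\beta$ positive
on $\overline{C_1}\setminus\{0\}$ and so large that $y\in C_1$ and $\beta(y)=1$
imply $o_1-y\in C_1$. Then $B$ contains $S(\beta,o_2)$.
\end{proof}

\begin{lemma}\label{l:slice2}
If a convex subcomplex $B\neq X\cap\spn B$ contains a slice, then so does a
convex subcomplex of smaller dimension.
\end{lemma}

\begin{proof}
Let $S(\beta,z)\subset\hat B$. Choose a point $y_0+z'$ of $X\cap\spn B$ outside
$B$, with $y_0\in C_1$, $z'\in C_2$ and $\beta(y_0)=1$. Put $z_s=(1-s)z+sz'$ for
$0\le s\le1$. Since $z'-z\in\spn B$, all the slices $S(\beta,z_s)$ lie in
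$\spn B$. Let $r<1$ be the largest parameter with $S(\beta,z_r)\subset\hat B$.

There are $s_j\searrow r$ and $y_j\in C_1$ with $\beta(y_j)=1$ such that
$q_j=y_j+z_{s_j}$ is not in $B$, while $p_j=y_j+z_r$ is in $B$. For each
$\epsilon>0$ and large $j$, both $z_{s_j}-(1-\epsilon)z_r$ and
$(1+\epsilon)z_r-z_{s_j}$ are in $C_2$. Hence both $q_j-(1-\epsilon)p_j$ and
$(1+\epsilon)p_j-q_j$ are in $\hat X$. It follows that $\rho(p_j,q_j)\to0$.

Choose $\g_j\in\G$ and pass to a subsequence, so that $\g_jp_j$ and $\g_jq_j$
converge to a point $p\in X$, the subcomplexes $\g_jB$ converge to some $B'$, and
the slices $\g_jS(\beta,z_r)$ converge to a slice $S'\subset B'$ through $p$. For
large $j$ the convex sets $\g_jB$ and $B'$ agree near $p$, so they have the same
span. Thus $\g_jq_j\in\spn{B'}\setminus B'$, and $p$ is a relative boundary point
of $B'$. A hyperplane of $\spn{B'}$ supporting $B'$ at $p$ contains $S'$, because
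$S'$ is open in its span. So a proper face of $B'$ contains $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dec}]
We use induction on $n$, the case $n=1$ being clear. Suppose that
$\dim V_1\ge2$. By Lemmas~\ref{l:slice1} and \ref{l:slice2}, a convex subcomplex
$C$ of least dimension containing a slice $S(\beta,z)$ is a flat of dimension
less than $n$. Its stabilizer preserves $\spn C\cap V_1$. This subspace contains
$\ker\beta\ne0$, and it differs from $\spn C$. By Lemma~\ref{l:flat} and the
induction hypothesis, $C$ is the interior of a polytope and contains a flat of
dimension one. The cone $\hat C$ projects onto $C_1$, so $C_1$ is polyhedral.

If $\dim V_1=1$, then $C_1$ is a ray. The same reasoning applies to $C_2$, and
for $n\ge2$ at least one $V_i$ has dimension at least two. So $X$ is the interior
of a polytope and has a flat of dimension one. A subgroup of finite index in
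$\G$ fixes all vertices of this polytope, and is therefore abelian.
\end{proof}

\section{Stacks}\label{s:stacks}

In this section $n\ge2$ unless we say otherwise.

\subsection{Shifts}

\begin{definition}[Shifts]
An element $\g\in\G$ is a \emph{shift} if one of the following holds:
\begin{enumerate}
\item[(T)] $\g x=x+\alpha(x)v$, where $0\ne v\in L$ and the linear form $\alpha$
is positive on $\hat X$;
\item[(D)] $X$ is properly convex, and $\g$ is diagonalizable with exactly two
eigenvalues, both positive.
\end{enumerate}
The \emph{leaves} of a shift $\g$ are the convex hulls of its orbits in $X$.
\end{definition}

In case (T) the leaves are the lines $x+\R v$. In case (D) we have
$\hat X=C_1+C_2$ with $C_i$ open cones in the two eigenspaces, and the leaves are
the chords $\R_{>0}x_1+\R_{>0}x_2$ with $x_i\in C_i$.

\begin{lemma}\label{l:shift}
If $X$ is not properly convex, or $\G$ is not strongly irreducible, then there
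is a shift with a leaf in the $1$-skeleton. In the first case it has type
\textup{(T)}.
\end{lemma}

\begin{proof}
Let $\ell$ be a flat of dimension one given by Theorem~\ref{t:line} or
Theorem~\ref{t:dec}. Its stabilizer is cocompact on $\ell$, so it contains an
element $\g_0$ which preserves the orientation of $\ell$ and fixes no point of
$\ell$.

If $X$ is properly convex, then it is the interior of a polytope, and a power
$\g$ of $\g_0$ fixes all vertices of that polytope. A point of $\ell$ lies in an
invariant subspace of dimension two and is not fixed. By Lemma~\ref{l:diag}, $\g$
has type (D).

Otherwise $\ell=w+\R v$, and the convex set $T=\st(\ell)$ is a union of lines
with direction $v$. Let $T_\pm$ be the stars of the two closed half-lines of
$\ell$ starting at $w$. As $\g_0$ acts cocompactly on $\ell$, two points of $\ell$
with $d$-distance at most $2$ are a bounded number of edges apart. So
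$T_+\cap T_-$ is a finite subcomplex. Let $x\in\hat T$. For large $t$ the segments
$[x,w]\pm tv$ miss $T_+\cap T_-$, so they lie in $T_\pm$. By connectedness,
$x+\R v$ meets $T_+\cap T_-$. Hence the image of $T$ in the sphere of $V/\R v$ is
a convex finite union of polytopes, and so is a polytope.

The element $\g_0$ preserves this polytope and fixes the image of $\ell$, an
interior point. By Lemma~\ref{l:diag}, a power $\g$ of $\g_0$ has the form
$x\mapsto x+\alpha(x)v$. It fixes no point of $\ell$, so $\alpha(v)=0$. It has
infinite order, so it fixes no point of $X$, and $\alpha$ does not vanish on
$\hat X$. Thus $\g$ or $\g^{-1}$ has type (T).
\end{proof}

\subsection{Tubes and stacks}

Fix a shift $\g$ with a leaf in the $1$-skeleton.

\begin{definition}[Tubes and stacks]
A \emph{tube} is a $\g$-invariant convex subcomplex with finitely many cells
modulo $\g$. A \emph{stack} is an $n$-dimensional tube which contains no other
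$n$-dimensional tube.
\end{definition}

The star of a leaf in the $1$-skeleton is a tube, so stacks exist. Distinct
stacks have disjoint interiors.

A tube $T$ is the convex hull of the finitely many leaves through its vertices.
In case (T) it is therefore the preimage of a polytope under the projection
along $v$. In case (D) we have $\hat T=\hat Q_1+\hat Q_2$ for polytopes $Q_i$ in the
two eigenspaces. In either case the faces of $T$ are tubes, and $T$ is the convex
hull of its one-dimensional faces, which we call \emph{rails}. In case (D) there
is one rail for each pair consisting of a vertex of $Q_1$ and a vertex of $Q_2$.

Suppose that a hyperplane $H\not\supset T$ meets every rail. Then it contains no
rail, since the description above shows that it would otherwise contain them
all. So $H$ crosses each leaf of $T$ exactly once. The polytope $T\cap H$ is the
convex hull of its points on the rails, and its faces correspond to the faces of
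$T$. We call it a \emph{cross-section} of $T$.

\begin{lemma}\label{l:stack}
\textup{(1)} Let $T$ be a stack. The $(n-1)$-cells of $T$ not contained in
$\partial T$ form an ordered sequence $(s_i)_{i\in\Z}$ of cross-sections. The
$n$-cells of $T$ are the regions $P_i$ between $s_{i-1}$ and $s_i$. Each $P_i$
meets every rail, and every tube contained in $T$ is a face of $T$.

\textup{(2)} Each $(n-1)$-dimensional face of a stack is a face of exactly one
other stack, and the stacks cover $X$.
\end{lemma}

\begin{proof}
(1) For a rail $\ell$ of $T$, the tube $T\cap\st(\ell)$ is $n$-dimensional, so it
equals $T$. Thus every $n$-cell of $T$ meets $\ell$. Let $s=P\cap P'$ be a common
facet of two such cells. Since $P\cup P'=\res(s)$ is convex, it meets $\ell$ in a
connected set, and so $s$ meets $\ell$. This holds for every rail, so
$s=T\cap\spn s$ is a cross-section. These cross-sections separate $T$, form a
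locally finite family, and do not meet in the interior of $T$. So they are
linearly ordered. Finally, a tube contained in $T$ meets $s_0$ in a face of
$s_0$, and it is the union of the leaves through that face.

(2) Let $F$ be an $(n-1)$-dimensional face of a stack $T$, with relative interior
$F^\circ$. Let $T''$ be the intersection of the tubes $\st(\ell)$ over all rails
$\ell$ of $F$. An $(n-1)$-cell of $F$ has the form $P_i\cap F$, so it meets every
rail of $F$. Hence both $n$-cells containing it lie in $T''$.

Each $n$-cell $P$ of $T''$ meets all rails of $F$, and so meets $F^\circ$ by
convexity. If $\spn F$ met the interior of $P$, then $F$ would too, which is
impossible. So the part $T'$ of $T''$ on the side of $\spn F$ opposite to $T$ is
an $n$-dimensional tube.

Let $T_0\subset T'$ be an $n$-dimensional tube. It meets every rail of $F$, so it
contains these rails and hence $F$. Being convex, it contains a one-sided
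neighborhood of $F^\circ$. It therefore meets the interior of every $n$-cell of
$T'$, and $T_0=T'$. Thus $T'$ is a stack, and $F$ is a face of it by (1).

Consequently, every $n$-cell adjacent to a cell of a stack lies in a stack. As
$X$ is connected, the stacks cover $X$.
\end{proof}

\subsection{Virtually abelian groups}

\begin{theorem}\label{t:abelian}
Let $(X,\G)$ be an admissible pair of dimension $n\ge1$. Then either $X$ is
properly convex and $\G$ is strongly irreducible, or $\G$ is virtually abelian.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=1$ the group is virtually cyclic. Let $n\ge2$. By
Theorem~\ref{t:dec} we may assume that $X$ is not properly convex. Let
$\g x=x+\alpha(x)v$ be the shift given by Lemma~\ref{l:shift}.

Fix an $n$-cell $P$ and apply Lemma~\ref{l:stack} to $g\g g^{-1}$, where $g\in\G$.
We find a complete affine line with direction $gv$ which lies in the $1$-skeleton
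and passes through a vertex of $P$. There are only finitely many such lines, so
the ray of $v$ has a finite orbit. We may therefore assume that $\G$ fixes this
ray. The stacks are the sets $P+\R v$, so $\G$ permutes them.

Let $Y$ be the image of $X$ in the sphere of $V/\R v$, and let $\bar\G$ be the
group induced on it. By Lemma~\ref{l:stack}, the images of the stacks form a
face-to-face tessellation of $Y$. Let $B$ be a convex subcomplex of $Y$, with
preimage $\tilde B$. The convex set $\st(\tilde B)$ is a union of lines with
direction $v$, so it is the union of the stacks meeting $\tilde B$. Its image
$\st(B)$ is thus convex, and $(Y,\bar\G)$ is admissible.

The kernel $Z$ of $\G\to\bar\G$ consists of maps $x\mapsto x+\lambda(x)v$. It acts
by translation on the indices of the cross-sections $s_i$ of a stack $T$. An
element fixing these indices fixes all vertices in $T$, so it has $\lambda=0$.
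Hence $Z$ is infinite cyclic, and it contains $\g$. Its generator $z$ is determined
by the requirement that it move points toward $v$, so $Z$ is central. In
particular $\G$ preserves $\ker\alpha$, and $\bar\G$ preserves the non-zero proper
subspace $\ker\alpha/\R v$. By induction $\bar\G$ is virtually abelian, and we may
assume that it is abelian.

Choose $o$ in the interior of the cell $P_0$ of $T$. Let $i(k)$ be the largest
index with $P_{i(k)}\subset B_k(o)$. The hyperplane $\spn{s_{i(k)}}$ supports the
convex set $B_k(o)$. The cell $P_{i(k+1)}$ meets $B_k(o)$, so it meets
$s_{i(k)}$. By periodicity of $T$, the differences $i(k+1)-i(k)$ are bounded.
Hence $d(o,z^mo)\ge c|m|$ for some $c>0$.

If $a,b\in\G$, then $[a,b]=z^r$ for some $r$, and $[a^m,b^m]=z^{rm^2}$ because $z$
is central. This commutator moves $o$ a distance $O(m)$. So $r=0$, and $\G$ is
abelian.
\end{proof}

\subsection{Complexes without triangular polytopes}

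\begin{theorem}\label{t:cubes}
Let $(X,\G)$ be an admissible pair of dimension $n\ge1$ with $\G$ virtually
abelian. If no $n$-cell is triangular, then every $n$-cell is a combinatorial cube
and every ridge lies in exactly four $n$-cells.
\end{theorem}

\begin{proof}
We use induction on $n$, with nothing to prove for $n=1$. Let $n\ge2$. An abelian
linear group preserves a subspace of dimension one or two, so $\G$ is not strongly
irreducible. By Lemmas~\ref{l:shift} and \ref{l:stack}, each $n$-cell $P$ is the
region between two cross-sections $s$ and $s'$ of a stack $T$.

We first show that $s\cap s'=\emptyset$. Otherwise, as the graph of $s$ is
connected, $s$ has adjacent vertices $w\in s'$ and $w'\notin s'$. Let $w''\ne w'$ be
the vertex of $s'$ on the rail through $w'$. Then $f=[w,w'']$ is an edge of $s'$.
Choose an $(n-1)$-dimensional face $F$ of $T$ containing $w'$ but not $w$. The face
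$\tau=P\cap F$ contains $s\cap F$ and $w''\notin\spn s$. So it is a facet of $P$,
and it meets $s$ along the ridge $s\cap F$. But $f\cap s=\{w\}$ and
$f\cap\tau=\{w''\}$, so $P$ is triangular. This is a contradiction.

Thus $P$ is combinatorially the prism $s\times[0,1]$. A prism over a triangular
polytope is triangular, so $s$ is not triangular.

Let $e=s\cap F$ be a facet of $s$, and let $T'$ be the other stack with face $F$.
Since cross-sections are disjoint, $e$ lies in exactly two $(n-1)$-cells of $F$.
Each of these is a facet of one cell of $T$ and of one cell of $T'$. The two cells
of $T'$ intersect, so they share a cross-section $\tilde s\supset e$. Hence exactly
four $n$-cells surround $e$. Their dihedral angles along $e$, in the round metric,
add up to $2\pi$. Two consecutive angles add up to at most $\pi$, by convexity of
residues, and therefore to exactly $\pi$. It follows that $\tilde s\subset\spn s$.

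We can continue in this way across all facets of $s$, of $\tilde s$, and so on. So
$W=X\cap\spn s$ is a flat, whose $(n-1)$-cells are cross-sections of stacks. By
Lemma~\ref{l:flat}, the induction hypothesis applies to $W$. Hence $s$ is a cube,
and so is $P$.

The ridges of $P$ contained in $s$ or $s'$ have valency four, as we have seen. Any
other ridge is $P\cap\Phi$ for a face $\Phi$ of $T$ of codimension two, and then
$n\ge3$. The ridge $s\cap\Phi$ of $W$ lies in exactly four $(n-1)$-cells of $W$. The
leaves are transverse to these cells, so exactly four stacks surround $\Phi$. Each
of them has exactly one $n$-cell containing $P\cap\Phi$.
\end{proof}

\section{Applications to real projective structures}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{t:lee} and Lemma~\ref{l:adm}, we have $M=X/\G$ for an admissible
pair $(X,\G)$. Theorem~\ref{t:abelian} gives the dichotomy. If $X$ is not properly
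convex, then by Theorem~\ref{t:line} its $1$-skeleton contains a complete affine
line. This line covers a closed edge path of $M$, by Lemma~\ref{l:flat}.
Conversely, a properly convex domain contains no complete affine line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorem~\ref{t:lee}, Theorem~\ref{B} applies. It gives the last assertion. It
also shows that $\G$ is virtually abelian if (a) fails, and then the gluing is
cubical by Theorem~\ref{t:cubes}.

Suppose now that the gluing is cubical. Replace each cell by a unit Euclidean cube.
The angle around every ridge is $2\pi$, so by Poincar\'e's polyhedron theorem the
manifold $M$ acquires a flat metric. By Bieberbach's theorem it is finitely covered
by a torus; see \cite{rat} for both results. In particular $\G$ is virtually
abelian, so it is not strongly irreducible and (a) fails.
\end{proof}

\subsection{An example}

One might hope that in case (a) of Theorem~\ref{A} the domain is always strictly
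convex. The following example shows that it is not. It starts from a reflection
group of the kind introduced by Benoist \cite{b4}, obtained by truncating a vertex
of type $\tilde A_2$ (compare \cite{mar}). We then erase mirrors to get rid of the
triangular cells.

\begin{example}\label{ex}
Use coordinates $(x_1,x_2,x_3,x_0)$ on $\R^4$, with basis $e_1,e_2,e_3,e_0$, and
read the indices $i\in\{1,2,3\}$ modulo $3$. Put
$$
c_i=10x_i+13x_{i+1}+12x_{i+2}-x_0 .
$$
The inequalities $x_0\ge0$, $x_i\ge0$, $c_i\ge0$ define a polytope $\Pi$. It is a
cube with one vertex truncated. The triangular facet lies in $\{x_0=0\}$, and it is
adjacent to the facets $A_i\subset\{x_i=0\}$. The facet $C_i\subset\{c_i=0\}$ meets
all the others except the triangle and $A_i$. Define reflections
$$
r_0=1-b_0\otimes x_0,\qquad r_i=1-b_i\otimes x_i,\qquad r_i'=1-b_i'\otimes c_i,
$$
where
$$
b_0=2e_0,\qquad b_i=2e_i-2e_{i-1}-\tfrac12e_{i+1},\qquad
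b_i'=-\tfrac27(3e_i+e_{i-1}+49e_0).
$$
The off-diagonal entries of the Cartan matrix are non-positive, and they vanish in
symmetric pairs. The products of symmetric entries are $1$ for $(r_i,r_{i+1})$, $2$
for $(r_{i-1},r_i')$, $9$ for $(r_i,r_i')$, $28$ for $(r_0,r_i')$, and $0$ otherwise.
By Vinberg's theorem \cite{vin}, the reflections generate a Coxeter group $W$ in
which the corresponding products have orders $3,4,\infty,\infty,2$. All vertices of
$\Pi$ have finite stabilizers, so by the same theorem the translates of $\Pi$
tessellate an open convex domain $X$.

Let $\theta:W\to S_3$ send $r_1,r_2,r_3$ to the three transpositions and the other
generators to the identity. Erase the mirrors of the conjugates of $r_0$, and those
of the reflections $r$ with $\theta(r)=\theta(r_1)$. No other generator is conjugate
to $r_0$, since all finite labels at $r_0$ are even. So a chamber $g\Pi$ loses exactly
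two walls, its triangle and one facet $gA_i$, and the remaining mirrors cut $X$ into
the cells $g\langle r_0,r_i\rangle\Pi$. By cyclic symmetry these are all copies of
$Q=\langle r_0,r_1\rangle\Pi$. As in any hyperplane arrangement, adjacent cells have
convex union.

Name each facet of $Q$ after a facet of $\Pi$ which it contains, and write a bar for
the image under $r_1$. There are four hexagons $A_2,\bar A_2,A_3,\bar A_3$. In
$\{x_0>0\}$ there are the quadrilaterals $C_1,\bar C_1,C_2,\bar C_2$ and the hexagon
$C_3=\bar C_3$, and $r_0$ gives five more facets. Up to $r_0$ and $r_1$, the vertices
of $Q$ are
$$
C_1C_2C_3,\quad C_1C_2A_3,\quad C_1C_3A_2,\quad C_1A_2A_3,
$$
$$
C_2\bar C_2C_3,\quad C_3A_2\bar A_2,\quad C_2\bar C_2A_3\bar A_3 .
$$
The list shows that any three pairwise intersecting facets have a common vertex. Now
suppose that a face $f$ meets two adjacent facets but not their common edge $e$. Then
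$f$ is not a facet, so it is an edge. A facet containing $f$ meets $e$, and must
therefore be a triangle. There is no such facet, so $Q$ is not triangular.

Let $\G$ be a torsion-free subgroup of finite index in $\ker\theta$. Then $M=X/\G$
satisfies the hypotheses of Theorem~\ref{A}, and (a) holds because $Q$ is not a cube.
But $\langle r_1,r_2,r_3\rangle$ has type $\tilde A_2$, so $\G$ contains $\Z^2$.
Benoist \cite{b1} proved that a divisible properly convex domain is strictly convex if
and only if the dividing group is Gromov hyperbolic. Hence $X$ is not strictly convex.
\end{example}

\subsection{Questions}

We leave two questions open. The first is whether, for closed manifolds of dimension
at least three, convexity still holds if one only assumes residual convexity and that
each facet of each polytope is disjoint from some other facet of that polytope. The
second, suggested by \cite[Section 5.4]{lee}, concerns residually convex complexes with
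no triangular cells and no group action: must such a complex be properly convex if one
of its cells is not a prism?

\begin{thebibliography}{99}

\bibitem{b1} Y. Benoist, \emph{Convexes divisibles I}, in: Algebraic groups and
arithmetic, Tata Inst. Fund. Res., Mumbai, 2004, 339--374.

\bibitem{b4} Y. Benoist, \emph{Convexes divisibles IV}, Invent. Math. 164 (2006),
249--278.

\bibitem{bsurvey} Y. Benoist, \emph{A survey on divisible convex sets}, in: Geometry,
analysis and topology of discrete groups, Adv. Lect. Math. 6, 2008, 1--18.

\bibitem{bz} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et
localement projectives}, Bull. Soc. Math. France 88 (1960), 229--332.

\bibitem{bv} P.-L. Blayac and G. Viaggi, \emph{Divisible convex sets with properly
embedded cones}, Publ. Math. IH\'ES 141 (2025), 99--189.

\bibitem{kap} M. Kapovich, \emph{Convex projective structures on Gromov--Thurston
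manifolds}, Geom. Topol. 11 (2007), 1777--1830.

\bibitem{lee} J. Lee, \emph{A convexity theorem for real projective structures},
arXiv:0705.3920. Statement numbers refer to the version of May 2007.

\bibitem{mar} L. Marquis, \emph{Coxeter group in Hilbert geometry}, Groups Geom. Dyn.
11 (2017), 819--877.

\bibitem{rat} J. G. Ratcliffe, \emph{Foundations of hyperbolic manifolds}, Graduate
Texts in Mathematics 149, Springer.

\bibitem{vey} J. Vey, \emph{Sur les automorphismes affines des ouverts convexes
saillants}, Ann. Scuola Norm. Sup. Pisa 24 (1970), 641--665.

\bibitem{vin} E. B. Vinberg, \emph{Discrete linear groups generated by reflections},
Math. USSR Izv. 5 (1971), 1083--1119.

\end{thebibliography}

\end{document}
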